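\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\title{On Least-Area Disks over Domains with Several Reentrant Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a rectifiable Jordan curve in $\R^3$ that projects monotonically onto the boundary of a plane domain which is locally convex except at finitely many corners. Suppose $\alpha$ lies on the boundary of its convex hull, except for a vertical segment over each of these corners. We prove that if the corners can be joined to the outside by a minimal connection, then $\alpha$ bounds exactly one compact embedded orientable minimal surface. This surface is a graph. It is the unique Douglas-Rad\'o disk, and the unique area minimizer among oriented surfaces of all genera. This extends a theorem of Rossman on least-area disks over polygons with one reentrant corner.

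We also treat a single corner of arbitrarily large angle, and we show that the minimal connection condition is sharp.
\end{abstract}

\section{Introduction}

The Plateau problem for a rectifiable Jordan curve $\alpha\subset\R^3$ can be posed among disks, or among oriented surfaces of all topological types. Douglas and Rad\'o solved the first version, and Osserman \cite{Os} and Gulliver \cite{Gu} ruled out interior branch points. With $D$ the closed unit disk, the result is as follows (see \cite{Ni}).

\begin{theorem}\label{DR}
Among the continuous maps $D\to\R^3$ that are piecewise smooth in the interior and take $\partial D$ homeomorphically onto $\alpha$, there is one of least area that is conformal and harmonic in the interior. Every such minimizer is an immersion in the interior.
\end{theorem}

These minimizers are the {\em Douglas-Rad\'o solutions}. For the second version we use results of Federer and Fleming \cite{FF}, Fleming \cite{Fl1}, and Hardt and Simon \cite{HS}.

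\begin{theorem}\label{GMT}
\begin{enumerate}
\item There is a compactly supported area-minimizing integral current $T$ with boundary $\alpha$.
\item In an open subset of $\R^3$ where it has no boundary, an area-minimizing integral $2$-current is a smooth, properly embedded, oriented minimal surface with locally constant multiplicity.
\item Near an interior point of a line segment in $\alpha$, the support of $T$ is an embedded $C^1$ surface, with or without boundary.
\end{enumerate}
\end{theorem}

In general neither solution is unique, the two are different, and the disk is not embedded. Douglas-Rad\'o solutions are known to be embedded if $\alpha$ lies on the boundary of its convex hull (Meeks and Yau \cite{MY}), or has total curvature less than $4\pi$ (Ekholm, White and Wienholtz \cite{EWW}). Coskunuzer \cite{Co} found a class of curves, larger than that of Meeks and Yau, which bound stable embedded disks. He also showed that their least-area disks need not be embedded.

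If $\alpha$ projects onto a convex plane curve, much more is true. By Rad\'o's theorem, which allows vertical segments \cite{Ni}, there is only one minimal disk, and it is a graph. Meeks \cite{Me} extended the uniqueness to surfaces of any topological type. The version of Rad\'o's theorem used in conjugate surface constructions likewise assumes that all interior angles of the projection are at most $\pi$ (\cite{CMT}, Proposition 4.3).

Rossman (\cite{Ro}, Theorem 2.1) allowed one angle greater than $\pi$. His curves are polygons with one vertical edge, lying over the reentrant vertex. The two adjacent edges are horizontal, the curve lies in the slab between them, and the other edges lie over the boundary of the convex hull of the projection. He proved that the Douglas-Rad\'o solution is unique and is a graph. He also remarked that his Gauss map argument adapts to some non-horizontal and non-polygonal cases.

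Our main result (Theorem \ref{main}) goes further in two respects. It allows any number of reentrant corners, subject to finitely many inequalities between lengths, which are vacuous for one corner. It also gives uniqueness among embedded orientable minimal surfaces of every genus, and shows that the two versions of the Plateau problem have the same unique solution. To our knowledge these conclusions are new even for the curves of \cite{Ro}. In Section 3 we let a single corner have any angle, including angles greater than $2\pi$. In Sections 4 and 5 we show that the inequalities are sharp, and that orientability is needed.

The strategy is as follows. A loop on an embedded orientable surface does not link the boundary. Hence a signed sum of the angles about the corners is single-valued on the surface, and divides it into numbered sheets. The length inequalities provide a calibration, and a flux estimate then shows that there is only one sheet.

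The use of a single-valued angle function comes from Hardt and Simon \cite{HS} and Hardt and Rosenberg \cite{HR}. The flux estimate is in the spirit of Jenkins and Serrin \cite{JS}. Minimal connections were introduced by Brezis, Coron and Lieb \cite{BCL}.

\section{The Main Result}

We write $\R^3=\C\times\R$, with vertical projection $\Pi:\R^3\to\C$. A map from one Jordan curve onto another is {\em monotone} if the preimage of each point is connected. Domains are open. A domain $P$ is {\em locally convex} at $x\in\partial P$ if $P\cap B$ is convex for some open disk $B$ about $x$. Directed segments from $a_j$ to $b_j$, $j=1,\dots,k$, form a {\em minimal connection} if
\begin{equation}\label{mc}
\sum_j|a_j-b_j|\le\sum_j|a_j-b_{\tau(j)}|\qquad\text{for every permutation }\tau .
\end{equation}
A {\em compact embedded minimal surface bounded by $\alpha$} is a topologically embedded compact surface with boundary $\alpha$ whose interior is a smooth minimal surface.

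\begin{theorem}\label{main}
Let $\alpha\subset\R^3$ be an oriented rectifiable Jordan curve which $\Pi$ maps monotonically onto the boundary of a Jordan domain $P$. Let $K$ be the convex hull of $\alpha$, and let $C=\Pi(K)$. Assume:
\begin{enumerate}
\item $\alpha\cap\Int K$ consists of the interiors of vertical segments $\ell_1,\dots,\ell_k$, $k\ge1$. We put $o_j=\Pi(\ell_j)$.
\item $P$ is locally convex at each boundary point other than $o_1,\dots,o_k$.
\item There are pairwise disjoint segments $\sigma_j\subset C\setminus P$ joining $o_j$ to $\partial C$ which form a minimal connection. Here $\sigma_j$ is directed away from $o_j$ if $\alpha$ runs up $\ell_j$, and toward $o_j$ if $\alpha$ runs down $\ell_j$.
\end{enumerate}
Then $\alpha$ bounds exactly one compact embedded orientable minimal surface. It is a disk whose interior is a graph over $P$. It is the only area-minimizing integral current with boundary $\alpha$ and, up to reparametrization, the only Douglas-Rad\'o solution.
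\end{theorem}

\begin{remark}
The curves of \cite{Ro} satisfy these conditions with $k=1$. Their two distinguished horizontal edges lie in supporting planes of $K$, their other non-vertical edges lie over $\partial C$, and a single segment is always a minimal connection.
\end{remark}

\begin{corollary}\label{star}
The conclusions of Theorem \ref{main} hold if conditions 1 and 2 hold, $P$ is star-shaped about a point $c\in P$, and $\alpha$ runs along all the $\ell_j$ in the same direction.
\end{corollary}

\begin{proof}
We may assume the direction is upward. Take $\sigma_j$ on the ray from $c$ through $o_j$, beyond $o_j$. It misses $P$. We have $|a_i-b_j|\ge|b_j-c|-|a_i-c|$, with equality for $i=j$, and this gives (\ref{mc}).

Suppose two of the $o_j$ were on the same ray. The segment between them would lie in $\partial P\cap\Int C$. Then $\alpha$ would join the top of one $\ell_j$ to the bottom of another by an arc in $\partial K$ lying over $\Int C$, which is impossible. So the $\sigma_j$ are disjoint.
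\end{proof}

\begin{example}
Cut any number of disjoint thin wedges into the unit disk, along radii and to arbitrary depths less than $1$. Going counterclockwise, place the first side of each wedge at height $0$ and the second at height $h$, and join them by a vertical segment over the tip. Complete the curve by arbitrary rectifiable graphs with values in $[0,h]$ over the remaining circular arcs. Corollary \ref{star} applies for every $h>0$.
\end{example}

We need some terminology. A {\em film} is a nonempty, bounded, connected minimal surface $M$ that is properly embedded in $\R^3\setminus\alpha$. A film is not planar. Otherwise its frontier would be a subset of $\alpha$ separating a plane, hence all of $\alpha$, contrary to $\Int K\ne\emptyset$. So $M\subset\Int K$ by the maximum principle. By condition 1, the vertical line over $o_j$ meets $K$ exactly in $\ell_j$. Thus $\Pi(M)$ contains no $o_j$.

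Let $\U$ be the universal cover of $\C\setminus\{o_1,\dots,o_k\}$, with its flat metric. Let $\hat\U$ be its completion, which has one new point for each component of the preimage of a small punctured disk about an $o_j$. We fix a lift of $\overline P$ to $\hat\U$ and identify $\overline P$ with it. We say that a film $M$ {\em lifts} if $\Pi|_{M\cup\alpha}$ has a continuous lift to $\hat\U$ that agrees on $\alpha$ with the given map onto $\partial P$.

The proof of Theorem \ref{main} uses four lemmas. The first three are proved in the Appendix. We write $F(p)=p/\sqrt{1+|p|^2}$, so the minimal surface equation is $\operatorname{div}F(\nabla u)=0$.

\begin{lemma}\label{graph}
Under conditions 1 and 2, there is a minimal graph $G$ over $P$, of finite area, whose conformal parametrization extends to a homeomorphism $X:D\to G\cup\alpha$.
\end{lemma}

\begin{lemma}\label{lift}
Under conditions 1 and 2, every film that lifts is equal to $G$.
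\end{lemma}

\begin{lemma}\label{env}
Let $Q$ be open in $\C$ or in $\U$, and let $\Sigma$ be a properly embedded minimal surface in $Q\times\R$ with $\sup_\Sigma|x_3|<N<\infty$. Put
\[ v(x)=\min\bigl(\{N\}\cup\{t:(x,t)\in\Sigma\}\bigr). \]
On each open $Q'\Subset Q$ there are Lipschitz functions $v_\eps$ with $|v_\eps|\le N$, increasing to $v$ as $\eps\downarrow0$, such that
\[ \int F(\nabla v_\eps)\cdot\nabla\phi\ge0 \]
for every Lipschitz $\phi\ge0$ with compact support in $Q'$.
\end{lemma}

\begin{lemma}\label{pot}
Given a minimal connection, let $\mathcal L$ be the union of the lines through two of its endpoints, and let $x_0\notin\mathcal L$. There is a $1$-Lipschitz function $\psi:\C\to\R$, constant near $x_0$, with $\psi(b_j)-\psi(a_j)=|b_j-a_j|$ for all $j$.
\end{lemma}

\begin{proof}
By Kantorovich duality (\cite{BCL}, Lemma 4.2), there is a $1$-Lipschitz function $\psi$ on the set of endpoints with these increments. For any endpoints $y,y'$ we have $\psi(y)-\psi(y')<|x_0-y|+|x_0-y'|$. So some number $c$ satisfies $|c-\psi(y)|<|x_0-y|$ for all endpoints $y$. Setting $\psi=c$ on a small disk about $x_0$ keeps $\psi$ $1$-Lipschitz, and we then extend it to $\C$.
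\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a film of one of the following two types.
\begin{itemize}
\item[(A)] $M$ is the interior of a compact embedded orientable minimal surface bounded by $\alpha$. (It is connected, as there are no closed minimal surfaces in $\R^3$.)
\item[(B)] $M$ is a component of $\operatorname{spt}T\setminus\alpha$, where $T$ is area-minimizing with boundary $\alpha$, and $M$ has nonzero intersection number with some loop in $\R^3\setminus\alpha$.
\end{itemize}
Every such $T$ has a component of type (B), since the intersection number of $T$ with a loop $c$ is the linking number $\lk(c,\alpha)$. For both types, $M$ is oriented, and its intersection number with $c$ is $n\lk(c,\alpha)$ for a fixed integer $n\ne0$.

Let $\epsilon_j=1$ if $\alpha$ runs up $\ell_j$, and $\epsilon_j=-1$ otherwise. Consider the multivalued function
\[ \vartheta(z,x_3)=\sum_j\epsilon_j\arg(z-o_j). \]
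Put $\alpha'=\alpha\setminus\bigcup\ell_j$ and $\Lambda=\bigcup\sigma_j$. The argument has five steps.

\step1{$\vartheta$ has a continuous branch $\vartheta_0$ on $K\setminus(M\cup\alpha)$, whose limits on the two sides of $M$ differ by $2\pi$.}

The set $V=\Int K\setminus\alpha$ fibers over $\Int C\setminus\{o_1,\dots,o_k\}$ with intervals as fibers. So its first homology is generated by small loops around the $\ell_j$. Checking on these loops, we see that $\vartheta$ changes by $2\pi\lk(c,\alpha)$ along any loop $c$ in $V$. The same holds for loops in $K\setminus\alpha$, which can be pushed into $V$. A loop that misses $M$ has linking number zero, so $\vartheta_0$ exists.

Some loop in $V$ has nonzero intersection number with $M$. Hence the two sides of $M$ lie in the same component of $V\setminus M$. Every component adjoins one of these sides, so $V\setminus M$ is connected. There is therefore a loop in $V$ crossing $M$ exactly once. Its linking number is $\pm1$, so the jump of $\vartheta_0$ across the connected surface $M$ is $\pm2\pi$.

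Let $\vartheta_M$ be the smaller of the two limits. It is a continuous branch of $\vartheta$ on $M$. The set $\partial K\setminus\alpha$ is a sphere minus $k$ disjoint arcs, so it is connected. We may therefore normalize $\vartheta_0$ so that its restriction to $\partial K\setminus\alpha$ does not depend on $M$.

\step2{$\vartheta_M$ extends continuously to $\alpha'$, with values there that do not depend on $M$.}

Let $q\in\alpha'$. By the Schoenflies theorem, there is a simple closed curve in $\partial K$ that crosses $\alpha$ only at $q$ and surrounds exactly one of the $2k$ endpoints of the $\ell_j$. Along it, $\vartheta$ changes by $\pm2\pi$. So on a small ball $B$ about $q$ there is a continuous branch $\theta$ of $\vartheta$, independent of $M$, such that
\[ m=(\vartheta_0-\theta)/2\pi \]
equals $0$ on one side of $\alpha$ in $\partial K\cap B$, and $1$ on the other. The function $m$ is integer-valued and locally constant on $(K\cap B)\setminus(M\cup\alpha)$. For an integer $i$, let $M^i$ be the part of $M\cap B$ where $\vartheta_M=\theta+2\pi i$. On the two sides of $M^i$, $m$ has the values $i$ and $i+1$. We must show that only $M^0$ meets a sufficiently small ball about $q$.

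For type (A), $q$ has arbitrarily small half-disk neighborhoods in $M\cup\alpha$. So $M\cap B'\subset M^i$ for some smaller ball $B'$ and a single $i$. The set $(K\cap B')\setminus\alpha$ is connected, and $m$ is not constant in $B'$. Hence $M$ meets $B'$, and every component of $(K\cap B')\setminus(M\cup\alpha)$ adjoins $M^i$. Thus $\{0,1\}\subset\{i,i+1\}$, and $i=0$.

For type (B), let $i\ne0$. Put $E=\{m\ge i+1\}$ if $i>0$, and $E=\{m\le i\}$ if $i<0$. Then $E$ is an open subset of $\Int K$ lying on one side of $M^i$. Its frontier in $B$ consists of $M^i$ and a subset of $\alpha$, which has zero area. So $E$ has finite perimeter, and as a current in $B$ its boundary is $\pm M^i$. Therefore $M^i$ has no boundary in $B$. Being a piece of $T$, it is area-minimizing.

By Theorem \ref{GMT}, the closure of $M^i$ in $B$ is a smooth minimal surface without boundary. It lies in $K$ and has no planar part, so it does not touch $\partial K$. In particular it does not contain $q$. Since $T$ has finite area, the monotonicity formula shows that only finitely many $M^i$ meet the concentric ball of half the radius. Step 2 follows.

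\medskip
The domain $\Omega=\Int C\setminus\Lambda$ is simply connected and contains $P$. By Lemma \ref{graph}, $G$ is of type (A). Let $\vartheta_*$ be the branch of $\vartheta$ on $\Omega$ with $\vartheta_G=\vartheta_*\circ\Pi$. It is bounded. By our choice of directions, it is smaller by $2\pi$ on the left side of each $\sigma_j$ than on the right side.

\step3{$\vartheta_M$ is bounded.}

By Step 2 and compactness, it suffices to work in a thin cylinder $\{r\le\rho\}$, where $(r,\varphi)$ are polar coordinates about $o_j$. On the part of $M\cup\alpha'$ in this cylinder, $\vartheta_M$ determines a continuous branch of $\varphi$ with $\vartheta_M-\epsilon_j\varphi$ bounded. For some $A$ we have $|\varphi|\le A$ on the compact set where $r=\rho$, and also on $\alpha'$, where $\vartheta_M=\vartheta_G$.

Suppose $\varphi$ takes a value $\varphi_1$ with $|\varphi_1|>A+\pi/2$. On the open subset $\{|\varphi-\varphi_1|<\pi/2\}$ of $M$, the affine function $r\cos(\varphi-\varphi_1)$ is positive and harmonic, and it tends to zero at the frontier. This contradicts the maximum principle.

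\step4{$\Pi(M)\subset\Omega$ and $\vartheta_M=\vartheta_*\circ\Pi$.}

On $M\setminus(\Lambda\times\R)$ define the {\em sheet number}
\[ s=(\vartheta_M-\vartheta_*\circ\Pi)/2\pi. \]
It is integer-valued, locally constant and bounded. If $M$ meets $\sigma_j\times\R$ at a point, then by the maximum principle it has nearby points on both sides, and $s$ is larger by $1$ on the left. So it suffices to prove $s\equiv0$. We show that $\max s\le0$. The proof that $\min s\ge0$ is the same, with left and right exchanged and with $-Y$ in place of the field $Y$ below.

Suppose $\max s\ge1$. Let $\Sigma$ be the part of $M$ where $s$ is maximal, and let $S=\Pi(\Sigma)$. By Step 2, $s=0$ near any point of $\alpha'$ that is not over $\Lambda$. Hence $\Sigma$ is properly embedded in $(\C\setminus\Lambda)\times\R$, and $S$ is closed in $\C\setminus\Lambda$. Moreover,
\begin{equation}\label{right}
\text{$S$ does not accumulate from the right at any interior point of a $\sigma_j$.}
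\end{equation}
Indeed, suppose points of $\Sigma$ on the right converge to a point $q$ over the interior of $\sigma_j$. If $q\in M$, then $s$ exceeds its maximum on the left. If $q\in\alpha'$, then near $q$ the branch $\theta$ of Step 2 agrees with $\vartheta_*$ on the side from which $G$ approaches $q$. So $s$ is $0$ or $-1$ on the right, again a contradiction.

Next, $S$ has a frontier point $x_0\notin\mathcal L$. To see this, note that $S$ is bounded and has interior points, so its frontier in $\C\setminus\Lambda$ is infinite. If that frontier were contained in $\mathcal L$, it would have a point lying on only one of the lines. Near this point, $S$ would lie in a closed half-plane bounded by that line. Then $\Sigma$ would touch a vertical plane from one side, which is impossible.

Take $\psi$ from Lemma \ref{pot}, constant on a closed disk $B\subset\Omega$ about $x_0$. Both $B\setminus S$ and $B\cap S$ have positive area, the latter because points with non-vertical tangent plane are dense in $\Sigma$. Let $Y$ be $\nabla\psi$ rotated counterclockwise by $\pi/2$. Then $|Y|\le1$, $Y$ is weakly divergence-free, and $Y=0$ on $B$.

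Fix a large disk of area $A$ containing $C$ in its interior. For small $\delta>0$, let $\eta$ be a Lipschitz function with values in $[0,1]$, supported in this disk, and equal near $C$ to
\[ \min\bigl\{1,\;(\operatorname{dist}(\cdot,\Lambda)/\delta-1)^+\bigr\}. \]
We claim that
\begin{equation}\label{err}
\int_S\bigl(|\nabla\eta|-Y\cdot\nabla\eta\bigr)\to0\qquad\text{as }\delta\to0 .
\end{equation}
The integrand lies in $[0,2/\delta]$. Near each $\sigma_j$ it is supported in two half-annuli and two rectangles. The half-annuli have area $O(\delta^2)$. By (\ref{right}), $S$ meets the right rectangle in area $o(\delta)$. If $\nu$ is the left unit normal of $\sigma_j$, the integral over the whole left rectangle is
\[ \frac1\delta\int_\delta^{2\delta}\bigl(|b_j-a_j|-\psi(b_j+t\nu)+\psi(a_j+t\nu)\bigr)\,dt\le4\delta . \]
This proves (\ref{err}).

Now apply Lemma \ref{env} to $\Sigma$, with $Q=\C\setminus\Lambda$ and any $N>N_0=\sup_M|x_3|$. Use the test function $\phi=\eta(N-v_\eps)$, and subtract the identity $\int Y\cdot\nabla\phi=0$. This gives
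\[ \int\eta\,\bigl(F(\nabla v_\eps)-Y\bigr)\cdot\nabla v_\eps
\le\int(N-v_\eps)\bigl(|\nabla\eta|-Y\cdot\nabla\eta\bigr). \]
Since $F(p)\cdot p\ge|p|-1$, the left side is at least $\int_B|\nabla v_\eps|-A$. As $\eps\to0$, the right side tends to at most $2N$ times the integral in (\ref{err}). Apply the Poincar\'e inequality on $B$, and let first $\eps\to0$ and then $\delta\to0$. We obtain
\[ \inf_{c\in\R}\int_B|v-c|\le C_BA, \]
where $C_B$ depends only on $B$. But $v=N$ on $B\setminus S$ and $v\le N_0$ on $B\cap S$, so the left side tends to infinity with $N$. This contradiction proves Step 4.

\step5{$M=G$, and $G$ is the unique solution of both Plateau problems.}

Lift $\Omega$ to $\U$ compatibly with $P$. By Step 4 this lifts $\Pi|_M$, and we check continuity at each $q\in\alpha$. If $\Pi(q)\notin\Lambda$ or $\Pi(q)=o_j$, continuity holds because small disks about $\Pi(q)$ meet $\Omega$ in connected sets. Otherwise it holds because, by Steps 2 and 4, $M$ and $G$ approach $q$ from the same side of $\Lambda$. So $M$ lifts, and $M=G$ by Lemma \ref{lift}. For type (A), this is the first assertion of the theorem.

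A harmonic map $D\to\R^3$ of finite area that takes $\partial D$ homeomorphically onto $\alpha$ defines an integral current with boundary $\pm\alpha$. This is because the images of concentric circles converge uniformly to $\alpha$ and have bounded length. In particular $G$, suitably oriented, has boundary $\alpha$ as a current. Any minimizer $T$ contains a film of type (B), hence contains $G$. Its area is at most $\Area(G)$, so $T=G$.

Finally, let $f$ be a Douglas-Rad\'o solution. By Lemma \ref{graph}, $\Area(f)\le\Area(G)$. So the current defined by $f$ is minimizing, and equals $G$ up to sign. All the area of $f$ is then used in covering $G$, which forces $f(D)=G\cup\alpha$. The map $X^{-1}\circ f$ is a homeomorphism on $\partial D$, and a local homeomorphism in the interior by Theorem \ref{DR}. Hence it is a homeomorphism of $D$.
\end{proof}

\section{Spiral Staircases}

When there is only one corner, $P$ need not lie in the plane. Take $k=1$ and $o_1=0$. Then $\U$ is the Riemann surface of $\log z$, and $\hat\U=\U\cup\{0\}$.

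\begin{theorem}\label{stair}
Let $\alpha$ be a rectifiable Jordan curve satisfying condition 1 with $k=1$ and $o_1=0$. Let $P\subset\U$ be a domain on which $\arg z$ is bounded, and which is the interior of a closed topological disk in $\hat\U$. Suppose that a lift of $\Pi$ maps $\alpha$ monotonically onto $\partial P$, and that $P$ is locally convex at each boundary point other than $0$. Then the conclusions of Theorem \ref{main} hold, the surface being a multivalued graph with domain $P$.
\end{theorem}

\begin{proof}
The Appendix is written to cover this case. It provides the graph $G\subset P\times\R$, Lemma \ref{lift}, and a continuous conformal parametrization $X$ of the closure of $G$. The map $X$ is injective except possibly on the arc $I\subset\partial D$ that it takes onto $\ell_1$, and it is analytic across the interior of $I$.

Let $M$ be of type (A) or (B). Steps 1 and 2 used only condition 1, so $\arg z$ has a continuous branch on $M\cup\alpha'$. Since $\alpha'$ is connected, we may choose this branch to agree with the given lift on $\alpha'$. Thus $M$ lifts, and by Lemma \ref{lift} the graph $G$ projects bijectively onto $M\subset\R^3$. As a film of type (B) exists, $G$ is embedded in $\R^3$ and lies in the support of a minimizer $T$.

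The function $x_3\circ X$ runs along $I$ from one end of $\ell_1$ to the other. If it were not monotone, some interior point of $\ell_1$ would have three regular preimages in $I$. Three disjoint half-sheets of $G$ would meet there, contrary to part 3 of Theorem \ref{GMT}. So $X$ is an embedding, and we finish as in Step 5.
\end{proof}

\begin{example}
Let $\Theta>0$, $h>0$, and let $g:[0,\Theta]\to[0,h]$ be Lipschitz. Assume $g(0)=0$, $g(\Theta)=h$, and $g(t+2\pi)>g(t)$ wherever both sides are defined. Close up the arc $(e^{it},g(t))$ with two horizontal radii and a segment of the $x_3$-axis. Theorem \ref{stair} applies, whatever the number of turns. When $g$ is linear the surface is part of a helicoid, and rotated helicoids can serve as barriers (compare \cite{HW}). Here $g$ need not even be monotone.
\end{example}

\section{Disk Lemma and Slicing Lemma}

The two lemmas of this section describe what can happen without condition 3.

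\begin{lemma}\label{disk}
Let $\alpha$ be as in Theorem \ref{main}, assuming only conditions 1 and 2. Then $G\cup\alpha$ is the only embedded minimal disk bounded by $\alpha$.
\end{lemma}

\begin{proof}
Let $M$ be the interior of such a disk. For each $j$, cut off a neighborhood of $\ell_j$ by a crosscut $c_j$ of $M\cup\alpha$, and by a crosscut $c_j'$ of $G\cup\alpha$ with the same endpoints. Take both neighborhoods inside a thin cylinder about $\ell_j$.

Shortening $\alpha$ along all the $c_j$ gives a loop that is contractible in $M\cup\alpha'$. So its projection has winding number zero about each $o_j$. The same holds with the $c_j'$. It follows that $\Pi(c_j)$ and $\Pi(c_j')$ are homotopic, with fixed endpoints, in a punctured disk about $o_j$.

Lift the simply connected sets $M\cup\alpha'$ and $G\cup\alpha'$ to $\U$ so that the lifts agree on one arc of $\alpha'$. By the preceding paragraph, they agree on all the arcs, and they have the same limit at each $\ell_j$. Thus $M$ lifts, and Lemma \ref{lift} applies.
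\end{proof}

Now let $P$ be a polygonal domain with reentrant vertices $o_1,\dots,o_k$. Suppose $e_1,\dots,e_k$ are disjoint edges, with $e_j$ joining $o_j$ to the boundary of the convex hull of $P$. Let $e_j$ run from $a_j$ to $b_j$ in the orientation of $\partial P$. For $h\neq0$, form $\alpha_h$ from $\partial P$ by moving each $e_j$ to height $h$ and inserting $2k$ vertical segments. Then $\alpha_h$ satisfies conditions 1 and 2. Put
\[ L=\min_\tau\sum_j|a_j-b_{\tau(j)}|,\qquad L_P=\min_\tau\sum_jd_P(a_j,b_{\tau(j)}), \]
where $d_P$ is the length of a shortest path in $\overline P$.

\begin{lemma}\label{slice}
If $L<L_P$ and $|h|$ is large, then the graph $G$ bounded by $\alpha_h$ is not area-minimizing. If in addition $L$ is attained by a transposition, then no Douglas-Rad\'o solution for $\alpha_h$ is embedded.
\end{lemma}

\begin{proof}
Almost every horizontal slice of $G$ between heights $0$ and $h$ is an integral $1$-current in $\overline P$ with boundary $\pm\sum(b_j-a_j)$. It contains paths pairing the $a_j$ with the $b_j$, so its length is at least $L_P$. Hence $\Area(G)\ge|h|L_P$.

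On the other hand, erect vertical rectangles over the segments realizing $L$, and close them up by planar chains at heights $0$ and $h$. This gives a current with boundary $\alpha_h$ and area $|h|L+O(1)$.

If $\tau$ exchanges $i$ and $j$, the competitor can be taken to be a piecewise linear disk. The rectangles over $[a_i,b_j]$ and $[a_j,b_i]$, together with a cone over the quadrilateral $a_ib_ia_jb_j$ at height $h$, form a band. At height $0$ there remain two closed polygons, which we fill by cones. The band joins these two disks, and each of the other rectangles is attached along one edge. So $G$ is not a least-area disk, and Lemma \ref{disk} completes the proof.
\end{proof}

\section{Sharpness of the Hypotheses}

Our first example shows that embeddedness can fail with only two corners, and that (\ref{mc}) gives the exact threshold.

\begin{example}
Let $P$ be a rectangle with a rectangular notch of width $w$ and depth $d$ cut into one side. Let $e_1,e_2$ be the two parallel sides of the notch. If $d\le w$, condition 3 holds for $\alpha_h$ with $\sigma_j=e_j$. If $d>w$, then $L=2w<2d=L_P$. Therefore {\em the Douglas-Rad\'o solutions for $\alpha_h$ are embedded for every $h$ if and only if $d\le w$.}
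\end{example}

More generally, a generic system of segments that violates (\ref{mc}) leads to a counterexample.

\begin{theorem}\label{sharp}
Let $C$ be a convex polygon. Let $\sigma_1,\dots,\sigma_k$ be disjoint directed segments, each with one endpoint $o_j\in\Int C$ and one endpoint $s_j\in\partial C$. Suppose no three endpoints are collinear, and the right side of (\ref{mc}) is minimized by a single permutation $\tau\ne\mathrm{id}$. Form $P$ by removing from $\Int C$ sufficiently thin closed sectors with vertices $o_j$ and axes $\sigma_j$.

Then there is a polygonal curve over $\partial P$ which satisfies conditions 1 and 2, induces the given directions on the $\sigma_j$, and whose graph $G$ is not area-minimizing. If $\tau$ is a transposition, none of its Douglas-Rad\'o solutions is embedded.
\end{theorem}

\begin{proof}
There are two ways to obtain the given directions with a curve $\alpha_h$. We may take $h>0$ and let each $e_j$ be the side of the $j$th sector along which $\partial P$ runs in the direction of $\sigma_j$. Or we may take $h<0$ and use the other sides.

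Since $\tau\ne\mathrm{id}$, it pairs some $s_j$ with an endpoint $y\ne o_j$. Choose the alternative in which $e_j$ and $y$ lie on opposite sides of the line containing $\sigma_j$. A path in $\overline P$ from the outer end of $e_j$ to a point near $y$ must cross this line at or beyond $o_j$. So, as the sectors shrink, the lower limit of its length is at least
\[ |s_j-o_j|+|o_j-y|>|s_j-y|. \]
Thus the pairing given by $\tau$ is longer in the metric $d_P$ than in the Euclidean metric, by an amount bounded away from zero. Every other pairing exceeds $L$ by such an amount already in the Euclidean metric. Hence $L<L_P$ for thin sectors, and Lemma \ref{slice} applies.
\end{proof}

\begin{example}\label{nonor}
The restriction to orientable surfaces is needed, even for the curves of \cite{Ro}. Let $\delta=1/10$, and let $\alpha\subset\C\times\R$ be the closed polygon with vertices
\[ (0,0),\ (0,h),\ (e^{i\delta},h),\ (e^{2i\delta},0),\ (-e^{-i\delta},0),\ (-e^{i\delta},h),\ (e^{-2i\delta},h),\ (e^{-i\delta},0). \]
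It runs upward over $0$ and near $-1$, and it runs downward twice near $1$. Slicing shows that an integral current whose boundary is a nonzero multiple of $\alpha$ has area at least $(3-5\delta)h$.

Now join the two downward edges by horizontal segments, do the same for the two upward edges, and close up at heights $0$ and $h$. This gives a chain mod $2$ with boundary $\alpha$ and area at most $(1+3\delta)h+O(1)$. So for large $h$ the minimizer mod $2$ has less area than $G$. Away from $\alpha$ it is a smooth embedded minimal surface \cite{Fl1,Fl2}. It has a component that crosses a small loop around $\alpha$ an odd number of times. By the area bound, that component is not orientable.
\end{example}

\begin{example}
The convex hull condition cannot be dropped. In Example \ref{nonor}, change the eight heights to $0,1,1,h,h,h,h,0$. Every level between $1$ and $h$ meets the curve in two points near $1$, on opposite sides of the wedge. So a spanning disk in $\overline P\times\R$ has area at least $2\cos(\delta/2)(h-1)$. Joining the two long edges directly gives a disk of area at most $4\delta h+O(1)$. For large $h$, no Douglas-Rad\'o solution is a graph over $P$.
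\end{example}

\begin{remark}
We leave two questions open. We do not know whether a curve as in Theorem \ref{main} can bound a self-intersecting orientable minimal surface. By the theorem, such a surface could not minimize area. Also, for $k\ge3$ we do not know whether the inequalities (\ref{mc}) for transpositions alone suffice for the conclusion about Douglas-Rad\'o solutions.
\end{remark}

\section{Appendix}

Here we prove Lemmas \ref{graph}, \ref{lift} and \ref{env}. We regard $P$ as a subset of $\U$, and $\alpha$ as a subset of $\partial P\times\R$. We allow the setting of either Theorem \ref{main} or Theorem \ref{stair}. In both, $P$ covers each point of the plane a bounded number of times.

\medskip\noindent{\bf For Lemma \ref{env}:}
We use the inf-convolution (see \cite{CIL})
\[ v_\eps(x)=\min_y\bigl\{v(y)+|x-y|^2/2\eps\bigr\}. \]
The function $v$ is lower semicontinuous, and only points with $|x-y|\le2\sqrt{N\eps}$ matter. So for small $\eps$, $v_\eps$ is well defined and Lipschitz near $\overline{Q'}$, and it increases to $v$ as $\eps\downarrow0$. Also $v_\eps-|x|^2/2\eps$ is locally concave, so $v_\eps$ is twice differentiable almost everywhere.

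Let $x$ be a point of twice differentiability, with minimizer $y$. If $v(y)=N$, then $v_\eps$ has a maximum at $x$. Otherwise $(y,v(y))\in\Sigma$. The translate by $(x-y,|x-y|^2/2\eps)$ of a neighborhood of this point in $\Sigma$ then touches the graph of $v_\eps$ from above at $x$. In either case $\operatorname{div}F(\nabla v_\eps)\le0$ at $x$.

Mollifications $w$ of $v_\eps$ have bounded gradient and satisfy $D^2w\le I/\eps$. So $\operatorname{div}F(\nabla w)$ is uniformly bounded above, and it converges almost everywhere to a nonpositive limit. Integration by parts and Fatou's lemma give the asserted inequality.\qed

\medskip
We deduce a form of the maximum principle with finitely many exceptional boundary points. For two smooth graphs this is classical \cite{Ni}.

\begin{lemma}\label{comp}
Let $Q\subset P$ be a Jordan domain, $u$ a bounded solution of the minimal surface equation on $Q$, and $\Sigma$ a bounded, properly embedded minimal surface in $Q\times\R$. Suppose that for each $\delta>0$ the projection of $\{(x,t)\in\Sigma:t\le u(x)-\delta\}$ accumulates at only finitely many points of $\partial Q$. Then $\Sigma$ lies on or above the graph of $u$. The same holds with above and below exchanged.
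\end{lemma}

\begin{proof}
Use Lemma \ref{env} with $N>\sup|u|$. Put $\zeta=(u-v-\delta)^+$ and $\zeta_\eps=(u-v_\eps-\delta)^+$. For a Lipschitz function $\eta\ge0$ with compact support in $Q$, testing with $\eta\zeta_\eps$ gives
\[ \int\eta\,\bigl(F(\nabla u)-F(\nabla v_\eps)\bigr)\cdot\nabla\zeta_\eps\le2\int\zeta_\eps|\nabla\eta|. \]
The integrand on the left is nonnegative.

Fix a closed disk $B\subset Q$. We can choose $\eta=1$ on $B$ with $\int\zeta|\nabla\eta|$ arbitrarily small. Indeed, cutting off at distance $\rho$ from the exceptional points costs $O(\rho)$, and the rest of the cutoff can be made where $\zeta=0$.

On $B$, the integrand on the left is at least $c\min(|\nabla\zeta_\eps|,|\nabla\zeta_\eps|^2)$, where $c>0$ depends only on $\max_B|\nabla u|$. Hence $\int_B|\nabla\zeta_\eps|\to0$. So $\zeta$ is constant almost everywhere on $B$, and therefore on $Q$. The constant is $0$, since $\zeta$ vanishes near any non-exceptional boundary point.

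No component of $\Sigma$ lies in a vertical plane, as $\Sigma$ is bounded and proper. So points with non-vertical tangent plane are dense in $\Sigma$. A point of $\Sigma$ with $t<u(x)-\delta$ would therefore make $\zeta$ positive on an open set. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\noindent{\bf For Lemma \ref{graph}:}
The argument follows familiar lines; compare \cite{EL}. Let $[\phi_-(x),\phi_+(x)]$ be the set of heights of $\alpha$ over $x\in\partial P$. Let $u$ be the Perron solution on $P$, that is, the supremum of all subsolutions whose upper limits on $\partial P$ are at most $\phi_+$. Let $G$ be its graph. Comparison with affine functions shows that $G$ lies in $K$. So over $o_j$ it accumulates only on $\ell_j$.

At any other $x\in\partial P$, take a small disk $B$ with $P\cap B$ convex. Since $\phi_-$ is lower semicontinuous, for large $N$ and small $\delta$ there are continuous data $\ge-N$ on $\partial(P\cap B)$ which equal $\phi_-(x)-\delta$ at $x$, are at most $\phi_-$ on $\partial P$, and equal $-N$ on $\partial B$. Rad\'o's solution with these data, extended by $-N$, is a lower barrier. Upper barriers are obtained in the same way. So $G$ accumulates only on $\alpha$.

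Testing the equation with $\eta u$ gives $\int\eta F(\nabla u)\cdot\nabla u\le\sup|u|\int|\nabla\eta|$. Since $\partial P$ is rectifiable, we can let $\eta\uparrow1$ with the right side bounded. So $G$ has finite area. It is conformally a disk, as it carries nonconstant bounded harmonic functions. Let $X:\Int D\to G$ be conformal, and let $w:\Int D\to P$ be its projection, which is a homeomorphism.

By the Courant-Lebesgue lemma, each $\xi\in\partial D$ is cut off by arbitrarily small circular crosscuts $c$ for which $X(c)$ is arbitrarily short. The endpoints of $X(c)$ bound a small subarc $\beta$ of $\alpha$. The crosscut $w(c)$ and the projection of $\beta$ bound a small Jordan domain $Q\subset P$. It does not contain $w(0)$, so it is the image of the side of $c$ facing $\xi$.

Apply Lemma \ref{comp} on $Q$ to horizontal planes, with the ends of $w(c)$ as exceptional points. It shows that $u|_Q$ lies between the least and greatest heights of $X(c)\cup\beta$. Hence $X$ extends continuously to $D$.

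The extension of $w$ is monotone on $\partial D$, since its fibers are nested intersections of continua. Let $I$ be the fiber over $x\in\partial P$. By continuity, $X$ takes the ends of $I$ to the points of heights $\phi_-(x)$ and $\phi_+(x)$. Suppose $I$ is not a point. Since $X(I)$ lies in a vertical line, $X$ continues analytically across the interior of $I$ by Schwarz reflection, and it is not constant on $I$. To see that $X|_I$ is injective, it suffices to show that the interior of $I$ contains at most one branch point.

Suppose there are two. Let $e$ be the normal vector, necessarily horizontal, at a regular point of $I$. The harmonic function $(w-x)\cdot e$ vanishes on $I$, and it has critical points at this point and at both branch points. So its zero set contains three disjoint arcs entering $\Int D$ from these points. Their images under $w$ are disjoint connected subsets of a line through $x$, each omitting $x$ and accumulating at $x$. This is impossible.

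The last argument uses that $P$ projects injectively to the plane near $x$. This holds in all cases, except at $x=0$ in the setting of Theorem \ref{stair}, which was treated there.\qed

\medskip\noindent{\bf For Lemma \ref{lift}:}
We first show that a geodesic segment $\gamma\subset\U$ with endpoints in $P$ lies in $P$. Join its endpoints by a simple polygonal path in $P$ that meets $\gamma$ finitely often. After subdividing, we may assume that the path and $\gamma$ bound a compact disk $J\subset\U$. Let $f$ be a nonconstant affine function on $\C$, pulled back to $\U$, that vanishes on $\gamma$. Let $g$ be an affine coordinate along $\gamma$.

If $J\setminus P\neq\emptyset$, choose $y\in J\setminus P$ to maximize $|f|$ and, subject to that, to maximize $g$. Then $P$ contains a small open half-disk centered at $y$, together with one of the two open radii on its diameter. Since $P$ is open and locally convex at $y$, this forces $y\in P$, a contradiction.

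Next, through each $x\in\U\setminus P$ there is a maximal geodesic $\lambda$ that misses $P$. Indeed, the set $A$ of directions in which the geodesic ray from $x$ meets $P$ is open. We have just shown that $A\cap(-A)=\emptyset$, so $A\cup(-A)$ is not the whole circle. The geodesic $\lambda$ is a properly embedded line, so it divides $\U$ into two components. Let $H$ be the one not containing $P$, and let $f$ be a nonconstant affine function vanishing on $\lambda$.

The function $f$ vanishes on the frontier of $H$ in $\hat\U$. This is clear at points of $\U$. An added point where $f\neq0$ has a connected punctured neighborhood missing $\lambda$, so it is not on the frontier.

Now let $\tilde\Pi:M\cup\alpha\to\hat\U$ be the lift, and suppose $x=\tilde\Pi(p)\notin P$ for some $p\in M$. Since $f$ changes sign on $M$ near $p$, the open set $M\cap\tilde\Pi^{-1}(H)$ is nonempty. Because $\tilde\Pi(\alpha)\subset\overline P$, the harmonic function $f$ tends to zero at the frontier of this set. So $f$ vanishes on it, and $M$ is planar, a contradiction.

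Thus $M$ is identified with a properly embedded surface in $P\times\R$. Both $M$ and $G$ accumulate only on $\alpha$, and $\alpha$ contains only finitely many maximal vertical segments of length at least $\delta$. Lemma \ref{comp}, applied from both sides, gives $M\subset G$. Since $M$ is open and closed in $G$, we have $M=G$.\qed

\end{document}
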